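\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HFLh}{\widehat{HFL}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ba}{\boldsymbol{\alpha}}
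\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\title[Floer Lasagna Modules with Arbitrary Fundamental Group]{Non-Vanishing of Floer Lasagna Modules for 4-Manifolds with Arbitrary Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Floer lasagna module of a compact oriented 4-manifold $W$ is non-zero in every homology class, provided that all loops in $\partial W$ are null-homotopic in $W$. It is therefore infinite dimensional for every closed oriented 4-manifold with $b_2>0$, whatever its fundamental group, and for every knot trace. The proof constructs non-zero fillings from singular fibres of Lefschetz fibrations and carries them through surgeries on circles.
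\end{abstract}

\maketitle

\section{Introduction}

Morrison, Walker and Wedrich \cite{MWW} showed how to turn a functorial link homology theory into an invariant of a 4-manifold $W$ with a link in its boundary. For Khovanov homology the resulting skein lasagna module distinguishes some exotic pairs, but it vanishes for every knot trace of large enough framing. Both facts are due to Ren and Willis \cite{RW}. Chen \cite{Chen} applied the construction to link Floer homology, with the cobordism maps of Juh\'asz \cite{Juh} and Zemke \cite{ZemF}, and obtained the Floer lasagna module $\FL(W,\bL)$. When the link is empty we write $\FL(W)$, and this is a direct sum of subspaces $\FL(W;\alpha)$ indexed by $\alpha\in H_2(W)$.

Following Manolescu and Neithalath \cite{MN}, Chen expressed the module of a 2-handlebody in terms of cables of the attaching link. McCulloch \cite[Theorem 1.1]{McC} used this formula to study the trace $X_{-n}(K)$ of a negative $L$-space knot with $n\geq 2g(K)$. He proved that $\FL(X_{-n}(K))$ is infinite dimensional if one particular pair of pants map is non-zero, verified this condition for the unknot, and asked whether the conclusion always holds \cite[Question 1.3]{McC}. Alishahi, Gorsky and Liu have since computed the module for these traces when $K$ is the mirror of a plumbed $L$-space knot; see the account in \cite[Section 1]{Zhu}. Zhu \cite{Zhu} used Chen's evaluation map to prove non-vanishing for $\#^m\overline{\CP}{}^2$, for non-positive traces of slice knots, and for Stein domains with an unknot in the boundary. He also proved infinite dimensionality for large traces of $L$-space knots with the dual knot in the boundary.

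All of these infinite dimensional examples are knot traces. In this paper we show that the phenomenon does not depend on the knot, on the framing, or on the fundamental group. Throughout, 4-manifolds are smooth, compact, connected and oriented.

\begin{thm}\label{thm:main}
Let $W$ be a 4-manifold such that every loop in $\partial W$ is null-homotopic in $W$. Then $\FL(W;\alpha)\neq\{0\}$ for every $\alpha\in H_2(W)$. In particular, $\FL(W)$ is infinite dimensional if $b_2(W)>0$.
\end{thm}

The hypothesis is automatic if $W$ is closed or simply connected. This gives the following, the second part of which answers McCulloch's question.

\begin{cor}
The vector space $\FL(W)$ is infinite dimensional for every closed 4-manifold with $b_2(W)>0$. So is $\FL(X_n(K))$, for every knot $K$ and every $n\in\Z$.
\end{cor}

As in \cite{Zhu}, we detect fillings using the evaluation map $\ev\colon\FL(W,\bL)\to\HFLh(\partial W,\bL)$. Chen asked for the cokernel of this map, and our proof also shows the following.

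\begin{thm}\label{thm:onto}
Let $W$ be as in Theorem \ref{thm:main}, and suppose that $\partial W$ is a rational homology sphere. Then $\ev\colon\FL(W,\bL;\alpha)\to\HFLh(\partial W,\bL)$ is surjective for every non-empty pointed link $\bL$ and every $\alpha\in H_2(W,L)$ with $\partial\alpha=[L]$.
\end{thm}

The proof has three steps. First we treat 2-handlebodies. The case of $D^2\times S^2$ implies that the evaluation of a filling survives surgery on any circle lying in its surface. Second, we show that a singular fibre of a Lefschetz fibration, with a suitable label at the node, is a filling with non-zero evaluation. Third, we show that every closed 4-manifold is obtained, up to connected sums with $\pm\CP^2$, from a connected sum of Lefschetz fibrations by surgeries on circles in these surfaces.

We have not been able to remove the hypothesis on the boundary from Theorem \ref{thm:main}. It cannot be removed from Theorem \ref{thm:onto}, because evaluations lie in the $\Spinc$ structures that extend over $W$, and for a rational homology ball bounded by $L(4,1)$ not all of them do.

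\begin{ques}
Is $\FL(W)$ infinite dimensional for every 4-manifold with $b_2(W)>0$?
\end{ques}

One ingredient of the third step may be of separate interest. Proposition \ref{prop:bundle} shows that the fundamental class of a closed 4-manifold with fundamental group $\pi$ is represented in $H_4(\pi)$ by a surface bundle over a surface, and hence by a symplectic manifold. Fine and Panov \cite{FP} proved that some positive multiple of it has a symplectic representative.

\subsection{Organisation}
Sections \ref{sec:HFL} and \ref{sec:FL} collect what we need about link Floer homology and Floer lasagna modules. Section \ref{sec:handles} deals with 2-handlebodies and Section \ref{sec:LF} with Lefschetz fibrations. The two theorems above are proved in Section \ref{sec:main}.

\section{Link Floer Homology}\label{sec:HFL}

Floer homology is taken over $\F=\F_2$ and singular homology over $\Z$. A pointed link $\bL=(L,\w,\z)$ is an oriented link, not necessarily null-homologous, with alternating basepoints on each component. Its Floer homology is defined when it meets every component of the ambient 3-manifold. We write $\bU$ for a doubly pointed unknot in a small ball.

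\subsection{Cobordism Maps}
A decorated surface is an oriented surface $\Sigma$ with a dividing set that meets every component and cuts $\Sigma$ into subsurfaces $\Sigma_\w$ and $\Sigma_\z$. A disc is \emph{standard} if its dividing set is one arc. An annulus is \emph{standard} if its dividing set is two arcs joining the two boundary circles.

Zemke's complex $\mathcal{CFL}^-(Y,\bL)$ has a variable for each basepoint. A decorated link cobordism $(W,\Sigma)$ and a $\Spinc$ structure $\s$ induce a chain map, once the variables in each region of $\Sigma$ are identified. These maps are invariants up to chain homotopy and obey a composition law \cite[Theorems A and B]{ZemF}. Setting all variables to zero and summing over $\s$ gives functorial maps on $\HFLh$. For the next statement we use one variable $U$ for all of $\w$ and one variable $V$ for all of $\z$. Their Alexander gradings are $-1$ and $1$.

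\begin{thm}[{\cite[Theorem 1.4]{ZemG}, \cite[Theorem C]{ZemF}}]\label{thm:zemke}\hfill
\begin{enumerate}
\item If the links are null-homologous and $\widehat\Sigma$ is $\Sigma$ closed up by Seifert surfaces, then the map shifts the Alexander grading $A$ by
\[
\tfrac12\big(\langle c_1(\s),\widehat\Sigma\rangle-\widehat\Sigma\cdot\widehat\Sigma\big)+\tfrac12\big(\chi(\Sigma_\w)-\chi(\Sigma_\z)\big).
\]
If also $\s$ is torsion on the ends, the map is homogeneous for the Maslov gradings $\gr_\w$ and $\gr_\z=\gr_\w-2A$.
\item If $\Sigma_\w$ is a disc meeting each non-empty end in one arc, then setting $V=1$ gives the Ozsv\'ath--Szab\'o map $F^-_{W,\s}$. The same holds for $\Sigma_\z$, with $U=1$ and $\s-PD[\Sigma]$.
\end{enumerate}
\end{thm}

For links in $S^3$ we normalise $\gr_\w$ as in \cite{Chen,McC} and call it $M$. A decorated surface in $B^4$ then gives an element with $M=\chi(\Sigma_\w)-|\w|$. We have $\HFLh(Y,\bL\sqcup\bU)\cong\HFLh(Y,\bL)\otimes\F\langle T,B\rangle$, where $T$ and $B$ have $A=0$ and $M=0,-1$. The birth of $\bU$ induces $v\mapsto v\otimes T$. Capping off $\bU$ with a standard disc sends $v\otimes B$ to $v$ and $v\otimes T$ to $0$.

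\begin{lem}\label{lem:tubes}
Consider three standard discs $D^2\times\{p_i\}\subset D^2\times D^2$, $i=0,1,2$. Tube the $i$th to the $j$th along a straight arc, so that they form a standard annulus, and let $e_{ij}$ be the resulting element in $\HFLh$ of the three component unlink. Then $e_{01}+e_{02}=e_{12}$.
\end{lem}

\begin{proof}
All three lie in Maslov grading $-1$, which is two dimensional. Capping off the $k$th component sends $e_{ij}$ to the non-zero class of two discs if $k\in\{i,j\}$, and to zero otherwise. So they are the three non-zero elements of $\F^2$.
\end{proof}

\subsection{Twisted Coefficients}
Weighting each periodic domain by its homology class gives a version of $\HFLh(Y,\bL)$ with coefficients in $\F[H_2(Y)]$, as in \cite[Section 8]{OSprop}. We denote by $I(Y,\bL)\subseteq\HFLh(Y,\bL)$ its image under the augmentation $\F[H_2(Y)]\to\F$.

\begin{lem}\label{lem:I}
Let $Y$, $Y_1$ and $Y_2$ be connected.
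\begin{enumerate}
\item If $H_2(Y\setminus L)\to H_2(Y)$ is zero, then $I(Y,\bL)=\HFLh(Y,\bL)$.
\item $I(Y,\bU)\neq\{0\}$.
\item If $y_i\in I(Y_i,\bL_i)$, then $y_1\otimes y_2$ is the image of an element of $I(Y_1\#Y_2,\bL_1\sqcup\bL_2)$ under the 3-handle map. In particular, every element of $I(Y,\bL)$ is obtained from one of $I(Y,\bL\sqcup\bU)$ by capping off $\bU$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) all periodic domains have trivial weight, so the twisting can be removed by rescaling the generators.

For (2), fix a torsion $\Spinc$ structure and localise the twisted hat complex at the augmentation ideal. The result is not acyclic, since twisted $HF^\infty$ is $\F[U,U^{-1}]$ with trivial action \cite[Theorem 10.12]{OSprop}. It is a finitely generated graded free complex over a local ring, so it is homotopy equivalent to a non-zero one whose differential vanishes modulo the maximal ideal. A generator of lowest degree is then a cycle with non-zero image in $\widehat{HF}(Y)$. Now clear denominators.

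For (3), join diagrams for the two summands by a neck with its feet next to basepoints. The two bigons in the neck differ by a separating sphere, so they have equal weights and cancel. The twisted complex is thus the tensor product of those of the summands with $\F\langle T,B\rangle$, and the 3-handle map takes the coefficient of $B$.
\end{proof}

To apply cobordism maps to twisted classes, we encode the twisting by extra link components. Let $\bJ$ be a link disjoint from $\bL$, with two basepoints $w_j,z_j$ on each component $J_j$. In $\mathcal{CFL}^-(Y,\bL\cup\bJ)$, make the variable $t_j$ of each $z_j$ invertible and set all the others to zero. We denote the homology by $HFL(Y,\bL;\bJ)$. Zemke's maps are defined on these groups, and diagrams need only be weakly admissible with respect to the $\w$ basepoints.

Setting $t_j=1$ has the same effect as moving $z_j$ next to $w_j$, which replaces $J_j$ by a small unknot. This commutes with the maps of cobordisms in $Y\times I$ supported away from $J$, since the same curves are counted before and after. Doing this for all $j$ and capping off the unknots defines
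\[
\rho\colon HFL(Y,\bL;\bJ)\to\HFLh(Y,\bL).
\]

\begin{lem}\label{lem:rho}
The image of $\rho$ contains $I(Y,\bL)$.
\end{lem}

\begin{proof}
A periodic domain $P$ for the link with the small unknots has weight $\prod t_j^{\pm P\cdot J_j}$, which depends only on $[P]\in H_2(Y)$. So our complex is obtained from the twisted complex of that link by changing rings and rescaling generators. Now apply Lemma \ref{lem:I}(3).
\end{proof}

\section{Floer Lasagna Modules}\label{sec:FL}

\begin{defn}[\cite{Chen}]
Let $\bL\subset\partial W$ be a pointed link, possibly empty. A \emph{filling} $\cF$ of $(W,\bL)$ consists of
\begin{enumerate}
\item finitely many disjoint input balls $B_i$ in the interior of $W$, with non-empty pointed links $\bL_i\subset\partial B_i$ and labels $v_i\in\HFLh(\partial B_i,\bL_i)$;
\item a non-empty decorated surface $\Sigma$ in their complement, bounded by $\bL$ and the $\bL_i$.
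\end{enumerate}
The \emph{Floer lasagna module} $\FL(W,\bL)$ is spanned by fillings, modulo isotopy, multilinearity in the labels, and the following move. A ball whose boundary misses the $B_i$ and meets $\Sigma$ in a non-empty pointed link may be made into an input ball, its label being the image of the labels inside it under the cobordism map.
\end{defn}

Allowing $\Sigma=\emptyset$ would only add a summand $\F$ to $\FL(W;0)$. A filling has a homology class $\alpha\in H_2(W,L)$ with $\partial\alpha=[L]$, and we call such an $\alpha$ a \emph{class} of $(W,\bL)$. The module is the direct sum of the subspaces $\FL(W,\bL;\alpha)$. We identify the classes of $(W,\bL\sqcup\bU)$ with those of $(W,\bL)$ by capping off $\bU$.

If $\bL$ meets every component of $\partial W$, then applying the cobordism map of $\Sigma$ to the labels defines Chen's evaluation map $\ev\colon\FL(W,\bL)\to\HFLh(\partial W,\bL)$. For closed $W$ it takes values in $\F$.

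Let $X$ be a codimension zero submanifold of the interior of $W$, with connected boundary. Any filling can be isotoped so that its input balls miss $\partial X$ and its surface meets $\partial X$ in a non-empty pointed link $\bJ$. Indeed, we can push a finger of $\Sigma$ across $\partial X$, and then fingers of the dividing set across the curves of $\Sigma\cap\partial X$. The composition law then gives the following.

\begin{lem}\label{lem:replace}
Suppose that $\partial X'=\partial X$ and that $\cF'$ is a filling of $(X',\bJ)$ with $\ev(\cF')=\ev(\cF|_X)$. Then replacing $(X,\cF|_X)$ by $(X',\cF')$ does not change $\ev(\cF)$.\qed
\end{lem}

For a closed 4-manifold $Z$, let $Z^\circ$ be the complement of an open ball. A \emph{unit filling} of $Z$ is a filling of $(Z^\circ,\bU)$ with non-zero evaluation. Lemma \ref{lem:replace} gives two operations which preserve evaluations.
\begin{itemize}
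\item \emph{Summing.} Given a filling of $(W,\bL)$, replace a small ball that meets $\Sigma$ in a standard disc by a unit filling of $Z$. This gives a filling of $(W\#Z,\bL)$, and the classes add.
\item \emph{Collapsing.} Given a filling $\cF$ of $(W\#Z,\bL)$, replace $Z^\circ$ by an input ball labelled $\ev(\cF|_{Z^\circ})$. This gives a filling of $(W,\bL)$, whose class is the projection of that of $\cF$.
\end{itemize}

There is no evaluation map when $\partial W$ is non-empty and $\bL$ is empty. The next lemma is how we reach that case.

\begin{lem}\label{lem:unknot}
If $\FL(W,\bL\sqcup\bU;\alpha)\neq\{0\}$, then $\FL(W,\bL;\alpha)\neq\{0\}$.
\end{lem}

\begin{proof}
Suppose that $\FL(W,\bL;\alpha)=\{0\}$, and let $D$ be a small standard disc bounded by $\bU$. For a filling $\cF$ of $(W,\bL)$ in the class $\alpha$, let $s(\cF)$ be obtained from $\cF\sqcup D$ by tubing $D$ to $\Sigma$ along an arc between their dividing sets.

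Apply Lemma \ref{lem:tubes} in a ball containing two such arcs. It shows that the two results differ by $\cF'\sqcup D$, where $\cF'$ is $\cF$ with an extra tube. By assumption $\cF'$ is zero, and hence so is $\cF'\sqcup D$. So $s(\cF)$ does not depend on the arc. As the arc can be chosen to miss any given ball, $s$ respects the relations and is a linear map on $\FL(W,\bL;\alpha)$. Capping off $\bU$ and then applying $s$, with a short arc, is the identity. Hence $\FL(W,\bL\sqcup\bU;\alpha)=\{0\}$.
\end{proof}

\section{Evaluations for 2-Handlebodies}\label{sec:handles}

By a 2-handlebody we mean $B^4$ with 2-handles attached. The aim of this section is the following.

\begin{prop}\label{prop:handlebody}
Let $X$ be a 2-handlebody, $\bL\subset\partial X$ a non-empty pointed link and $\alpha$ a class of $(X,\bL)$. Then every element of $I(\partial X,\bL)$ is the evaluation of a filling in the class $\alpha$.
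\end{prop}

We first write the complex of a surgery as a mapping cone, and then show that the cone simplifies as parallel copies of the surgery curve are added. The diagram we use is the one for a contact 2-handle, as in \cite{JZ}. The maps $\psi_\pm$ below play the role of the bypass maps in \cite{EVZ} and \cite{LY}, although no contact geometry is needed here.

\subsection{A Mapping Cone}
Let $\bL\neq\emptyset$, $\bJ$ and a framed knot $\bK=(K,w,z)$ be disjoint pointed links in $Y$. Let $Y'$ be the surgery on $K$, let $\bK^*\subset Y'$ be the doubly pointed dual knot, and let $R$ be the Laurent polynomial ring in the variables of $\bJ$.

Take a diagram $(S,\ba,\bb)$ for $\bL\cup\bJ\cup\bK$, and embedded arcs $a\subset S\setminus\ba$ and $b\subset S\setminus\bb$ from $w$ to $z$. Form $S'$ by attaching a tube to $S$ at $w$ and $z$, with belt circle $m$. Close up $a$ and $b$ to curves $\hat a$ and $\hat b$ that run through the tube and meet there in a single point $c$. They cut the tube into three regions. One contains two opposite quadrants at $c$, and we place a basepoint $w^*$ in it. We place $z^+$ and $z^-$ in the other two. Choose the sign of the crossing at $c$ so that the corner condition for a class $\phi\in\pi_2(\x,\y)$ with $n_{w^*}(\phi)=0$ reads
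\begin{equation}\label{eq:corner}
n_{z^+}(\phi)+n_{z^-}(\phi)=[c\in\y]-[c\in\x].
\end{equation}
Here a bracket is $1$ if the statement in it holds and $0$ otherwise.

The diagram $(S',\ba\cup\hat a,\bb\cup m)$ represents $Y$, with $m$ a meridian and $\hat b$ a longitude of $K$. By winding $b$ around $z$ we arrange that $\hat b$ is the framing. Then $(S',\ba\cup\hat a,\bb\cup\hat b)$ represents $Y'$, where $m$ is isotopic to $K^*$. The pairs $(w^*,z^+)$ and $(w^*,z^-)$ describe $K^*$ with its two orientations, and we name them so that the first is $\bK^*$. By \eqref{eq:corner}, a non-negative periodic domain missing $w^*$ vanishes on the tube and so comes from $S$. The new diagram is therefore admissible.

Let $\cC$ be its complex over $R[Z_+,Z_-]$, counting discs that miss $w^*$ and the basepoints of $\bL$, and recording $n_{z^\pm}$ by $Z_\pm$. It has the following specialisations.
\begin{equation}\label{eq:special}
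\begin{array}{c|c}
(Z_+,Z_-)&\text{homology}\\ \hline
(t,1),\ t\text{ invertible}&HFL(Y',\bL;\bJ\cup\bK^*)\\
(0,1)\text{ or }(1,0)&HFL(Y',\bL\cup\pm\bK^*;\bJ)\\
(1,1)&HFL(Y',\bL\sqcup\bU;\bJ)
\end{array}
\end{equation}
Let $C^0$ be the $R$-span of the generators containing $c$, and $C^1$ that of the others. Give $C^i$ degree $i$ and $Z_\pm$ degree $1$. By \eqref{eq:corner} the differential preserves this degree. Hence $C^0$ and $C^1$ are complexes over $R$, and there are chain maps $\psi_\pm\colon C^1\to C^0$ with
\begin{equation}\label{eq:cone}
\cC=\operatorname{Cone}\big(Z_+\psi_++Z_-\psi_-\colon C^1[Z_+,Z_-]\to C^0[Z_+,Z_-]\big).
\end{equation}

\begin{lem}\label{lem:handle}
Attach a 2-handle along a framed push-off of $K$, so that $\bK$ becomes an unknot $\bU$ in $Y'$. The induced map $HFL(Y,\bL\cup\bK;\bJ)\to HFL(Y',\bL\sqcup\bU;\bJ)$ has the same image as the inclusion of $C^0$ into $\cC|_{Z_\pm=1}$.
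\end{lem}

\begin{proof}
By \eqref{eq:corner}, a disc between generators of $C^0$ vanishes on the tube. So $\x\mapsto\x\times c$ identifies the complex of $(S,\ba,\bb)$ with $C^0$.

Let $\bb'$ be small translates of $\bb$, and put $m$ on the $z^+$ side of $c$. It cuts the region of $w^*$ in two, and we place $w$ and $z$ in the halves. The handle map counts triangles in $(S',\ba\cup\hat a,\bb'\cup m,\bb\cup\hat b)$. Every incoming generator contains the point $p=\hat a\cap m$, as $m$ meets no other $\alpha$-curve.

The curves $\hat a$, $m$ and $\hat b$ bound a small triangle, which is positively oriented by our choice of crossing. Consider a positive class that misses $w$ and $z$ and ends at $\y$. Let $n_0$ be its multiplicity in the small triangle, $n_+$ that in the rest of the region of $z^+$, and $n_-$ that at $z^-$. The corner conditions at $p$ and $c$ are
\[
n_0-n_+=1,\qquad n_0+n_-=[c\in\y].
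\]
So $n_0=1$, $n_\pm=0$ and $c\in\y$. The class is thus the disjoint union of the small triangle and a class in $(S,\ba,\bb',\bb)$ that misses $w$ and $z$. Hence the handle map is $\x\times p\mapsto\Phi_{\bb'\to\bb}(\x)\times c$, where $\Phi_{\bb'\to\bb}$ is the change of diagram map. This is a quasi-isomorphism onto $C^0$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\Sigma$ be a decorated cobordism from $\bL$ to $\bL_1$ in $(Y\setminus N(K\cup J))\times I$. Then there is a complex $\cC_1$ as above for $\bL_1$, and a degree preserving chain map $\cC\to\cC_1$, which in each specialisation \eqref{eq:special} gives the map induced by $\Sigma\subset Y'\times I$.
\end{lem}

\begin{proof}
In \cite{ZemF} the map of $\Sigma\subset Y\times I$ is a composition of changes of diagram, diffeomorphisms, births and deaths, quasi-stabilisations and destabilisations, and band maps. Choose all of these to be constant near $K$. Carry the arcs $a$ and $b$ along, sliding them over $\ba$ and $\bb$ respectively whenever they are in the way of the next step. Adding the tube to every diagram gives a sequence of elementary steps that computes the map of $\Sigma\subset Y'\times I$, with the slides of arcs becoming handleslides. The same sequence serves for every choice of basepoints in \eqref{eq:special}. We count the curves defining each step with weights $Z_\pm^{n_{z^\pm}}$.

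It remains to check degrees. Diffeomorphisms, and steps that add or remove a pair of curves outside the tube, send a generator to zero or to one with the same coordinates on $\hat a$ and $\hat b$. Changes of almost complex structure count discs, which satisfy \eqref{eq:corner}. The other steps count triangles, and we may assume that inside the tube the third set of curves is a parallel copy of $\hat a$ or of $\hat b$. There is then a second crossing $c'$ next to $c$. Subtracting the corner conditions at $c$ and $c'$ eliminates the multiplicities between the parallel arcs, and leaves \eqref{eq:corner} with $[c'\in\y]$ in place of $[c\in\y]$. So every step preserves degree. The same equation shows that the triples remain admissible.
\end{proof}

\subsection{Adding Parallel Copies}
Let $\bL_N$ be the union of $\bL$ with $N$ pairs of oppositely oriented, doubly pointed, framed push-offs of $K$. In $Y'$ these push-offs are meridians of $K^*$. Let $\tau$ be the cobordism from $\bL_N$ to $\bL_{N+1}$ that creates the new pair as the boundary of a standard annulus, and tubes this annulus to $L\times I$. The tube runs between the dividing sets, along a path that we fix once and for all. These are the pair of pants maps of \cite{Chen}.

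\begin{lem}\label{lem:nilpotent}
The map $\tau^2$ is zero on $HFL(Y',\bL_N\cup\pm\bK^*;\bJ)$.
\end{lem}

\begin{proof}
The cobordism is a product outside a 4-ball. This ball contains a standard disc in $K^*\times I$, and a standard disc in $L\times I$ tubed to two annuli. All variables on these surfaces are zero, so by the composition law it is enough to show that they give the zero element in $\HFLh$ of the boundary link. This element has $A=0$ and $M=2-6=-4$.

The boundary link is the split union of an unknot with a connected sum of two positive and two negative Hopf links. The homology of the positive Hopf link lies on the line $M=A-1$, and that of the negative one on $M=A$. By the K\"unneth formula \cite{OSlinks}, the homology of the boundary link lies on the lines $M=A-2$ and $M=A-3$. So the element is zero.
\end{proof}

Let $G_N\colon\HFLh(Y,\bL_N\cup\bK)\to\HFLh(Y',\bL)$ be induced by the 2-handle cobordism, with surface $L\times I$ together with $2N+1$ standard discs parallel to the core.

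\begin{lem}\label{lem:step}
For every $y\in HFL(Y',\bL;\bJ\cup\bK^*)$ there are $N\geq0$ and $v\in HFL(Y,\bL_N\cup\bK;\bJ)$ such that $\rho(y)=G_N(\rho(v))$.
\end{lem}

\begin{proof}
Lemma \ref{lem:lift} gives complexes $\cC_N$ for the links $\bL_N$ and degree preserving maps $\tau\colon\cC_N\to\cC_{N+1}$. Such a map is a morphism of the cones \eqref{eq:cone}, so it induces maps on $H_*(C^0_N)$ and $H_*(C^1_N)$ that commute with $\psi_+$ and $\psi_-$. Let $H^i$ be the direct limit of the $H_*(C^i_N)$.

The specialisations $(1,0)$ and $(0,1)$ are the cones of $\psi_+$ and $\psi_-$. By Lemma \ref{lem:nilpotent} their homology vanishes in the limit. Direct limits are exact, so both $\psi_\pm\colon H^1\to H^0$ are isomorphisms. It follows that
\[
t\psi_++\psi_-\colon H^1[t,t^{-1}]\to H^0[t,t^{-1}]
\]
is injective, and that every element of its cokernel is represented by an element of $H^0$. Therefore $H^0$ surjects onto the limit of the groups $HFL(Y',\bL_N;\bJ\cup\bK^*)$. In other words, $\tau^N(y)$ comes from $H_*(C^0_N)$ for some $N$.

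Now set $t=1$. By Lemma \ref{lem:handle}, $\tau^N(y|_{t=1})$ is the image of some $v$ under the handle map. Apply $\rho$, and cap off the $2N+1$ copies of $K$, which are unknots in $Y'$. On the one hand this gives $G_N(\rho(v))$. On the other hand it turns each annulus of $\tau^N$ into an unknotted sphere tubed to $L\times I$, which can be removed by an isotopy. So it also gives $\rho(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:handlebody}]
Let $K_1,\dots,K_r\subset S^3$ be the attaching circles. Move $L$ off the handles, and write $\alpha=[L\times I]+\sum n_i[K_i]$, where $[K_i]$ is the class of the $i$th handle. Form $\bL^+$ by adding to $\bL$ framed push-offs of each $K_i$ whose signed number is $n_i-1$. These are split unknots in $\partial X$. By Lemmas \ref{lem:I}(3) and \ref{lem:rho}, any element of $I(\partial X,\bL)$ is obtained by capping them off from $\rho(y)$, for some
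\[
y\in HFL(\partial X,\bL^+;\bK_1^*\cup\dots\cup\bK_r^*).
\]
Apply Lemma \ref{lem:step} to the handles one at a time. This expresses our element as the evaluation of a filling whose only input ball is the 0-handle, and whose surface is $L\times I$ together with parallel cores. The signed number of cores in the $i$th handle is $n_i$, so the class is $\alpha$.
\end{proof}

\section{Lefschetz Fibrations}\label{sec:LF}

We call a Lefschetz fibration $X\to S^2$ \emph{suitable} if it is relatively minimal, its fibre is closed and connected of genus $g\geq2$, and it has a non-separating vanishing cycle.

A Lefschetz pencil whose fibres have genus $g\geq2$ with $2g>b_1$ yields a suitable fibration, by blowing up the base points and blowing down any $(-1)$-spheres in fibres. Indeed there is then a section, so if all vanishing cycles separated we would have $b_1=2g$.

\subsection{Fillings from Singular Fibres}
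We use the following result of Ozsv\'ath and Szab\'o.

\begin{thm}[{\cite[Theorems 5.2 and 5.3]{OSsymp}}]\label{thm:OS}
Let $N\to D^2$ be a relatively minimal Lefschetz fibration with closed fibre $C$ of genus $g\geq2$. Then the sum of the groups $HF^+(-\partial N,\ft)$ with $\langle c_1(\ft),C\rangle=2-2g$ is one dimensional. There is exactly one $\Spinc$ structure on $N$ for which the cobordism map to $HF^+(S^3)$ is non-zero on this sum.
\end{thm}

\begin{prop}\label{prop:fibre}
Let $X\to S^2$ be a suitable Lefschetz fibration with fibre $C$. Then $X$ has a unit filling in the class $[C]$ whose surface $\Sigma$ is connected and of positive genus, with $\pi_1(\Sigma)\to\pi_1(X)$ surjective.
\end{prop}

\begin{proof}
Take a singular fibre whose vanishing cycle is non-separating. Let $N$ be a fibred neighbourhood of it and put $Y=\partial N$. Removing a neighbourhood of a section from $N$ leaves $N_1\cong\natural^{2g-1}S^1\times B^3$. Thus $N$ is $N_1$ with a 2-handle attached, whose core is a disc in the singular fibre.

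Put an input ball at the node. Its link is the positive Hopf link, whose complex over $\F[U,V]$ is read off from the genus zero diagram. It has generators $u,v,v',u'$, with gradings $(M,A)=(0,1),(-1,0),(-1,0),(-2,-1)$ and differential
\[
\partial v=\partial v'=Uu+Vu'.
\]
We label the ball by $v$. The rest of the singular fibre in $N_1$ is a connected surface of genus $g-1$ with three boundary components. Decorate it so that $\Sigma_\w$ is a disc meeting each boundary component in one arc. Then $\chi(\Sigma_\z)=3-2g$. Puncture the core of the 2-handle and drag the puncture out to $\partial X^\circ$, so that it becomes a standard annulus that meets $Y$ in a small unknot $\bU$.

This defines the filling. Its surface has the stated properties, since the fibre carries $\pi_1(X)$. We compute its evaluation in three steps.

\emph{Step 1: the map of $N$.} A $\Spinc$ structure $\s$ on $N$ is determined by $\langle c_1(\s),C\rangle$. By Theorem \ref{thm:zemke}(1), the corresponding map from the Hopf link to $(Y,\bU)$ shifts $A$ by $\frac12\langle c_1(\s),C\rangle+g-1$. Since $A(v)=0$, only the structure with $\langle c_1(\s),C\rangle=2-2g$ contributes to the evaluation. Let $f$ be its chain map over $\F[U,V]$, and let $\ft=\s|_Y$.

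The part of $\mathcal{CFL}^-(Y,\bU,\ft)$ with $A=0$ is $CF^-(Y,\ft)$, with variable $\hat U=UV$. As $f$ preserves $A$, there are $p,p',q\in CF^-(Y,\ft)$ with
\begin{equation}\label{eq:q}
f(u)=Vp,\qquad f(u')=Up',\qquad f(v)=q,\qquad \partial q=\hat U(p+p').
\end{equation}
The evaluation of the filling of $N$ is the class $[q]\in\widehat{HF}(Y,\ft)$.

\emph{Step 2: the class of $p+p'$ is non-zero.} By Theorem \ref{thm:OS} we have $HF^+(-Y,\ft)\cong\F$. Let $\ell\colon HF^-(Y,\ft)\to\F$ be the duality pairing with its generator \cite[Theorem 3.5]{OStri}. Both $\hat U$ and the elements of $H_1(Y)$ act nilpotently, and hence trivially, on this one dimensional space. So $\ell$ vanishes on their images.

The Hopf link bounds an annulus in the input ball. Decorate it so that its $\w$-part is two half discs. By its gradings the resulting cycle is $u$ or $0$. Gluing in this annulus makes $\Sigma_\w$ a disc. By Theorem \ref{thm:zemke}(2), at $V=1$ the image of the cycle in $Y$ is then $F^-_{N,\s}(1)$, on which $\ell$ is non-zero by Theorem \ref{thm:OS} and duality. Hence the cycle is $u$, and $\ell(p)=1$.

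Write $f=f_2\circ f_1$, where $f_1$ is the map of $N_1$ and $f_2$ that of the 2-handle. The same argument shows that at $V=1$ the cycle $f_1(u)$ is the top generator of $HF^-(\partial N_1)$. Call its grading $d$. Then $f_1(u')$ has $\gr_\w=d-2$ and $A=g-2$, so
\[
\gr_\z(f_1(u'))=d-2(g-1)<d.
\]
The module $HF^-(\#^{2g-1}S^1\times S^2)$ is generated by its top class under the actions of $\hat U$ and $H_1$. So at $U=1$ the class of $f_1(u')$ lies in the span of the images of these actions. At $U=1$ the map $f_2$ is an Ozsv\'ath--Szab\'o 2-handle map, by Theorem \ref{thm:zemke}(2), and it commutes with the actions. Hence $\ell(p')=0$, and $[p+p']\neq0$.

\emph{Step 3: the rest of $X$.} By \eqref{eq:q}, the connecting map $\widehat{HF}(Y,\ft)\to HF^-(Y,\ft)$ sends $[q]$ to $[p+p']$. This map factors through $HF^+(Y,\ft)$, so the image of $[q]$ there is non-zero. In $X^\circ\setminus N$ the surface is a thin standard annulus around a path, and so it induces the ordinary cobordism map on $\widehat{HF}$. Apply Theorem \ref{thm:OS} to the complement of $N$ in $X$. It shows that exactly one $\Spinc$ structure sends $[q]$ to the generator of $\widehat{HF}(S^3)\subset HF^+(S^3)$. So the evaluation is non-zero.
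\end{proof}

\subsection{Representing Homology Classes}
For the next result we start from an achiral Lefschetz fibration, as in \cite{EF}, and trade its singular fibres for commutators, as in \cite{EKKOS}.

\begin{prop}\label{prop:bundle}
Let $W$ be a closed 4-manifold with fundamental group $\pi$. The image of $[W]$ in $H_4(\pi)=H_4(B\pi)$ is represented by a map from an oriented surface bundle over a surface, with fibre genus at least three. It is also represented by a map from a suitable Lefschetz fibration.
\end{prop}

\begin{proof}
By Baykur \cite[Theorem 5.1]{Bay}, we have $W=W_+\cup W_-$, where $W_+$ and $-W_-$ carry Lefschetz fibrations over $D^2$ that induce the same open book on their common boundary. The fibre $P$ has non-empty boundary, and all vanishing cycles are non-zero in $H_1(P)$. Gluing the two fibrations gives
\[
W=E\cup(\partial P\times B^3),
\]
where $E\to S^2$ is an achiral Lefschetz fibration with fibre $P$ and $\partial E=\partial P\times S^2$. The map $\pi_1(P)\to\pi$ is surjective.

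Let $P'$ be the connected sum of $-P$ with a closed surface of genus two, and let $Q_0\subset P'$ be that summand. Then $X=E\cup(P'\times S^2)$ is an achiral Lefschetz fibration with closed fibre $C=P\cup P'$. Define $X\to W$ to be the identity on $E$, to send a collar of the boundary of $P'\times S^2$ onto $\partial P\times B^3$, and to send the rest onto a page by collapsing $S^2$ and $Q_0$. This map has degree one. Under the induced map $X\to B\pi$ the surface $P'$ carries all of $\pi$, while the loops in $Q_0$ and the vanishing cycles become trivial.

Let $c\subset P$ be a vanishing cycle. Each component of $P\setminus c$ meets $\partial P$, so $c$ does not separate $C$. Choose an immersed loop $d$ that misses $Q_0$ and crosses $c$ once. After multiplying it by a loop in $P'$, we may assume that $d$ is trivial in $\pi$. We can remove its double points, one at a time, by pushing a strand along $d$ and sliding it over $c$. This does not change its image in $\pi$. Joining a neighbourhood of $c\cup d$ to $Q_0$ by a band gives a subsurface $Q\supset c$, of genus three with one boundary component, all of whose loops are trivial in $\pi$.

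The mapping class group of $Q$ relative to its boundary is perfect \cite{Kor}. So the Dehn twist about $c$ is a product of commutators supported in $Q$. Let $N$ be a fibred neighbourhood of the corresponding singular fibre. We obtain a $C$-bundle $N'$ over a surface with one boundary component, with monodromy supported in $Q$, such that $\partial N'=\partial N$ as bundles.

Both $N$ and $N'$ project to $C/Q$, compatibly on the boundary. As $B\pi$ is aspherical, the map $N\to B\pi$ factors through $C/Q$ up to homotopy. We may therefore replace $N$ by $N'$ and keep a map to $B\pi$. The fundamental class changes by the image of $[N'\cup-N]\in H_4(C/Q)=0$. Doing this for every singular fibre gives the surface bundle.

The bundle is symplectic by Thurston \cite{Thu}, so by Donaldson \cite{Don} it has Lefschetz pencils of arbitrarily large genus. Blowing up and down does not change the class in $H_4(\pi)$, and this proves the last claim.
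\end{proof}

We also need to control the class of the fibre.

\begin{lem}\label{lem:ruled}
Let $\pi$ be finitely presented, $\beta\in H_2(\pi)$ and $d\geq2$. There is a suitable Lefschetz fibration $X$ with a $\pi_1$-surjective map to $B\pi$ that sends $[X]$ to $0$ and the fibre class to $d\beta$.
\end{lem}

\begin{proof}
Represent $\beta$ by a $\pi_1$-surjective map from a closed Riemann surface $S$, of genus $h$ say. For large $k$ the class $d[S]+k[\CP^1]$ on $S\times\CP^1$ is very ample. A Lefschetz pencil in this class has fibre genus given by $2g-2=d(2h-2)+2k(d-1)$, so it yields a suitable fibration when $k$ is large. Map this to $B\pi$ through $S$.
\end{proof}

\section{Non-Vanishing of Floer Lasagna Modules}\label{sec:main}

We first use Proposition \ref{prop:handlebody} to move fillings between different manifolds and classes. We then apply this to the fillings of Section \ref{sec:LF}.

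\subsection{Surgery on Fillings}
In this subsection $\partial W$ is connected and $\bL$ is non-empty. By Proposition \ref{prop:handlebody}, any connected sum of copies of $\CP^2$ and $\overline{\CP}{}^2$ has a unit filling.

\begin{lem}\label{lem:spherical}
Let $\cF$ be a filling of $(W,\bL)$ in the class $\alpha$, and let $\beta$ lie in the image of $\pi_2(W)\to H_2(W)$. Then there is a filling in the class $\alpha+\beta$ with the same evaluation.
\end{lem}

\begin{proof}
Represent $\beta$ by an immersed sphere. Blow up its double points, and one more point if necessary, to get an embedded sphere $S\subset W\#Z$ with $S\cdot S\neq0$, whose class projects to $\beta$. Sum $\cF$ with a unit filling of $Z$.

A neighbourhood of $S$ is a 2-handlebody bounded by a rational homology sphere. By Lemma \ref{lem:I}(1) and Proposition \ref{prop:handlebody}, we can replace the part of the filling inside it by one with the same evaluation and with class increased by $[S]$. Now apply Lemma \ref{lem:replace} and collapse $Z$.
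\end{proof}

\begin{lem}\label{lem:surgery}
Let $\cF$ be a filling of $(W,\bL)$, and let $W'$ be obtained by surgery on disjoint simple closed curves lying in the interior of its surface. Then $(W',\bL)$ has a filling with the same evaluation, which is homologous to $\cF$ in the trace of the surgery.
\end{lem}

\begin{proof}
A neighbourhood $S^1\times B^3$ of one of the curves meets the surface in an annulus. Its boundary is a link $J\subset S^1\times S^2$ whose two components each meet $\{\mathrm{pt}\}\times S^2$ once. A closed surface disjoint from $J$ is therefore null-homologous. By Lemma \ref{lem:I}(1) and Proposition \ref{prop:handlebody}, every element of $\HFLh(S^1\times S^2,\bJ)$ is the evaluation of a filling of $D^2\times S^2$. So Lemma \ref{lem:replace} applies. The old and new fillings differ by cycles in the handles $D^2\times B^3$ of the trace, and these are contractible.
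\end{proof}

\begin{prop}\label{prop:closed}
Let $W$ be a closed 4-manifold with fundamental group $\pi$, and let $\beta\in H_2(\pi)$. There is a closed 4-manifold $X'$, with a unit filling and a map to $B\pi$, such that the map is an isomorphism on $\pi_1$, sends $[X']$ to the image of $[W]$, and sends the class of the filling to $\beta$.
\end{prop}

\begin{proof}
Let $X_0\to B\pi$ be the Lefschetz fibration from Proposition \ref{prop:bundle}, and let $\beta_0$ be the image of its fibre class. By Lemma \ref{lem:ruled}, choose $X_1$ and $X_2$ whose fibre classes map to $3(\beta-\beta_0)$ and $2(\beta_0-\beta)$. Then $X=X_0\#X_1\#X_2$ has a $\pi_1$-surjective map to $B\pi$ representing $[W]$. Summing the fillings from Proposition \ref{prop:fibre} gives a unit filling of $X$ whose class maps to $\beta$. Its surface $\Sigma$ is connected and carries $\pi_1(X)$.

As $\pi$ is finitely presented, the kernel of $\pi_1(X)\to\pi$ is normally generated by finitely many elements. Represent them by generically immersed loops in $\Sigma$, with their crossings on the dividing set.

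To remove the crossings, let $X_3$ be a simply connected suitable Lefschetz fibration, such as the one given by a pencil of plane quartics. Sum with the unit filling of $X_3$ from Proposition \ref{prop:fibre} at each crossing. This replaces a disc around the crossing by a connected surface of positive genus, in which the two arcs can be made disjoint. Since $X_3$ is simply connected, it changes neither the fundamental group, nor the homotopy classes of the loops, nor the classes in $H_*(\pi)$.

The loops are now simple and disjoint. Surgery on them kills the kernel, and the map to $B\pi$ extends over the trace of the surgery. Lemma \ref{lem:surgery} provides the unit filling.
\end{proof}

\subsection{Proof of Main Theorem}
We will use the following case of Kreck's theorem \cite[Theorem 2]{Kre}.

\begin{thm}\label{thm:kreck}
Let $W$ and $W'$ be 4-manifolds with the same connected boundary. Suppose they have maps to $B\pi$ that agree on the boundary, induce isomorphisms on $\pi_1$, and send $[W\cup-W']$ to $0\in H_4(\pi)$. Then $W\#Z\cong W'\#Z'$, relative to the boundary and compatibly with the maps to $B\pi$, for some connected sums $Z$ and $Z'$ of copies of $\CP^2$ and $\overline{\CP}{}^2$.
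\end{thm}

To obtain this form, first add such summands so that the signatures agree and both maps to $B\pi\times BSO$ are 2-connected. The union is then zero in $\Omega_4^{SO}(B\pi)\cong\Z\oplus H_4(\pi)$, and Kreck's theorem gives a diffeomorphism after adding copies of $S^2\times S^2$. Finally, $(S^2\times S^2)\#\CP^2\cong2\CP^2\#\overline{\CP}{}^2$.

\begin{thm}\label{thm:body}
Let $W$ be a 4-manifold with connected boundary $Y$ such that $\pi_1(Y)\to\pi_1(W)$ is trivial. Let $\bL\subset Y$ be a non-empty pointed link and $\alpha$ a class of $(W,\bL)$. Then every $y\in I(Y,\bL)$ is the evaluation of a filling in the class $\alpha$.
\end{thm}

\begin{proof}
Put $\pi=\pi_1(W)$. By hypothesis we can choose the classifying map $W\to B\pi$ to be constant on $Y$. Every class of $(W,\bL)$ then has an image in $H_2(\pi)$, and we let $\beta$ be that of $\alpha$.

By the Lickorish--Wallace theorem, $Y$ bounds a 2-handlebody $W_0$. Map it to $B\pi$ by the constant map. By Proposition \ref{prop:handlebody}, $(W_0,\bL)$ has a filling with evaluation $y$. The closed manifold $W\cup-W_0$ has fundamental group $\pi$. Apply Proposition \ref{prop:closed} to it and $\beta$, and let $X'$ be the result. Summing gives a filling of $W'=W_0\#X'$ with evaluation $y$, whose class maps to $\beta$.

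In $H_4(\pi)$ we have $[W\cup-W']=[W\cup-W_0]-[X']=0$. So $W\#Z\cong W'\#Z'$ by Theorem \ref{thm:kreck}. Sum our filling with a unit filling of $Z'$, transport it to $W\#Z$, and collapse $Z$. This gives a filling of $(W,\bL)$ with evaluation $y$, in a class $\alpha'$ that maps to $\beta$. By the exact sequence
\[
\pi_2(W)\to H_2(W)\to H_2(\pi),
\]
the class $\alpha-\alpha'$ is spherical. Lemma \ref{lem:spherical} completes the proof.
\end{proof}

Theorem \ref{thm:onto} follows at once from this and Lemma \ref{lem:I}(1).

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $W$ is closed. Theorem \ref{thm:body}, applied to $(W^\circ,\bU)$, gives a unit filling in the class $\alpha$. Capping it off with a standard disc in $B^4$ gives a filling of $W$ with non-zero evaluation.

Now let $Y_1,\dots,Y_k$ be the components of $\partial W$, and let $\bL$ consist of one small unknot in each. By Lemma \ref{lem:I}(2), choose non-zero elements $y_i\in I(Y_i,\bU)$. Drilling out $k-1$ arcs gives a manifold $W'$ with boundary $Y_1\#\cdots\#Y_k$, which satisfies the hypothesis of Theorem \ref{thm:body}. We recover $W$ from it by attaching 3-handles, so $\alpha$ comes from $H_2(W')$.

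By Lemma \ref{lem:I}(3), some element of $I(\partial W',\bL)$ is sent to $y_1\otimes\dots\otimes y_k$ by the 3-handle maps. Realise it by a filling of $W'$ using Theorem \ref{thm:body}. Regarded in $W$, this is a filling in the class $\alpha$ with non-zero evaluation, so $\FL(W,\bL;\alpha)\neq\{0\}$. Applying Lemma \ref{lem:unknot} once for each unknot gives $\FL(W;\alpha)\neq\{0\}$.
\end{proof}

\end{document}
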